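\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newcommand{\parag}[1]{\paragraph{\sc #1.}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\ep}{\varepsilon}
\newcommand{\fin}{\hfill$\blacksquare$}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{On functions with constant vanishing cycles.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $f$ be a holomorphic germ whose vanishing cycles are constant along its critical locus, which may have any dimension. We prove that the critical locus is smooth, and that $f$ is a $\mu$-constant family, whenever the general transversal singularity is semi-quasi-homogeneous. The weights and the variation of the moduli are arbitrary.

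\bigskip

AMS Classification (2020): 32S25, 32S30, 32S35, 32S40.

\tableofcontents

\section{Introduction.}

\subsection{Vanishing cycles at a singular point of the critical locus $S$.}

Let $f:(\C^n,0)\to(\C,0)$ be a non-constant holomorphic germ. Let $S$ be its reduced critical locus, of dimension $s$ and codimension $c$. We write $\Phi_f$ for the perverse sheaf of rational vanishing cycles. Thus $\mathcal H^i(\Phi_f)_p=\tilde H^{n-1+i}(M_p,\Q)$, where $M_p$ is the Milnor fibre at $p$.

When $S$ is a curve, Barlet [B.07] shows that the Brieskorn modules of the transversal sections give rise to a local system of (a,b)-modules on $S\setminus\{0\}$. His finiteness theorems then control what the origin adds to it. We ask, in any dimension, when the special points of $S$ add nothing:

\begin{itemize}
\item[(H)] The germ $S$ is irreducible and $\Phi_f\simeq IC_S^{\oplus\mu}$.
\end{itemize}

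Here $IC_S$ is the intersection complex with constant coefficients. Condition (H) holds if $\Phi_f$ is a shifted constant sheaf on $S$, because $\Phi_f$ is self-dual. The obvious examples are the $\mu$-constant families of isolated singularities over a smooth base. The problem is whether there are others.

Fix rational weights $w_1,\dots,w_c\in\,]0,1/2]$. Call a point of $S$ \emph{standard} if there are coordinates $(t,x)\in\C^s\times\C^c$ near it with $S=\{x=0\}$ and
\begin{equation}\label{std}
f(t,x)=f_1(t,x)+(\text{terms of weight}>1\text{ in }x),
\end{equation}
where $f_1(t,\cdot)$ has weight $1$ and an isolated critical point. We assume:

\begin{itemize}
\item[(W)] All points of $S$ outside a nowhere dense analytic subset are standard.
\end{itemize}

This says that the general transversal section is semi-quasi-homogeneous (see R.3 below). It imposes nothing at the origin.

\begin{thm}\label{main}
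If $f$ satisfies {\rm (H)} and {\rm (W)}, then $S$ is smooth and $f$ is a $\mu$-constant family of isolated singularities parametrized by $S$.
\end{thm}

We have not been able to remove (W) when $s\ge2$.

The main difficulty is the following. Hodge theory extends the low-weight part of the transversal Jacobian algebra to a vector bundle on $S$, but the number of generators of this algebra could jump. For instance, generators of weights $w,2w,2w$ could satisfy a relation $x^2=t_1y_1+\dots+t_my_m$, where the $t_i$ vanish together only at a singular point of $S$. There would then be no system of transversal coordinates near that point. We move the singular point off such a jump by means of the next theorem. The ideal $\fv^1$ is defined in 2.2. At a standard point it consists of the first order $\mu$-constant deformations.

\begin{thm}\label{unfold}
Suppose that $f$ satisfies {\rm (H)} and {\rm (W)}, that $s\geq 1$, and that $S\setminus\{0\}$ is smooth. Then $f$ has a holomorphic unfolding $\tilde f$ on $(\C^n\times\C^k,0)$, with parameters $\ep\in\C^k$, such that:
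\begin{enumerate}
\item the critical locus $\tilde S$ of $\tilde f$ is a flat deformation of $S$;
\item $|d_\ep\tilde f|\le C\,|d_{\C^n}\tilde f|$ near the origin;
\item $\tilde f$ satisfies {\rm (H)} and {\rm (W)};
\item the Jacobian ideal of $\tilde f$ equals $\fv^1(\tilde f)$.
\end{enumerate}
\end{thm}

Property 4 makes $\tilde S$ a product over a space of periods, and transversal coordinates exist over a general period. With these coordinates we build Hermite polynomials in the Brieskorn lattice. Their symbols show that a generator of the canonical sheaf is bounded in the Euclidean metric, which cannot happen at a singular point.

\subsection{Some consequences.}

\subsubsection{Earlier work.}

For $s=1$ the problem is a conjecture of Fern\'andez de Bobadilla [Bo.06], which arose from a conjecture of L\^e. Hepler and Massey [H-M.15] proved special cases. In any dimension, L\^e and Massey [L-M.05] treat the case where the components of $S$ are assumed smooth. Massey [Ma.19] shows that, for smooth $S$, constancy outside codimension two is enough. In the present paper the smoothness of $S$ is the conclusion.

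Schnell and Yang [S-Y.23] proved that the centre of the minimal exponent is normal with rational singularities. Under (H) this centre is $S$, so their theorem gives smoothness for $s=1$ without (W). We use their argument in Proposition \ref{sat}. For $s\ge2$ it leaves room for singularities of $S$, which are excluded in Sections 3 and 4.

\subsubsection{The main consequences.}

\begin{cor}\label{equiv}
Suppose that $S$ is irreducible and that {\rm (W)} holds. The following are equivalent:
\begin{enumerate}[i)]
\item the rational Betti numbers of $M_p$ do not depend on $p\in S$ near $0$;
\item $\Phi_f\simeq\Q_S^{\mu}[s]$;
\item $\Phi_f\simeq IC_S^{\oplus\mu}$;
\item $S$ is smooth and $f$ is a $\mu$-constant family along $S$.
\end{enumerate}
\end{cor}

L\^e and Massey [L-M.11] ask what happens when the link of $S$ is a homology sphere. In that case the rational local homology of $S$ does not detect the singular point. The Milnor fibre does.

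\begin{cor}\label{sphere}
Suppose that {\rm (W)} holds, that $s\ge2$, and that $0$ is an isolated singular point of $S$ whose link is a simply connected rational homology sphere. If $f$ is $\mu$-constant along $S\setminus\{0\}$, then $H^{n-1}(M_0,\Q)\neq0$.
\end{cor}

\section{The $V$-filtration of the Brieskorn lattice.}

\subsection{The situation considered.}

In this section $f$ satisfies (H) and (W) on a small neighbourhood $X$ of $0$. We write $I$ for the ideal of $S$ and $J$ for the Jacobian ideal of $f$, and we put $\alpha_0=\sum w_i$.

At a standard point, $W^\beta$ is the ideal generated by the monomials in $x$ of weight at least $\beta$, and $J_x$ is the ideal generated by the $\partial_if=\partial f/\partial x_i$. The form (\ref{std}) persists if $t$ is replaced by any $s$ functions that restrict to coordinates on $S$. Hence it also persists under restriction to a submanifold transversal to $S$.

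\subsection{Reminders.}

\parag{R.1} Let $\cN=\cO_X[b,b^{-1}]\,e$, where $e$ stands for $\exp(-f/b)$. Thus a vector field $\xi$ acts by $\xi e=-b^{-1}\xi(f)e$, and $b\partial_be=b^{-1}fe$. Put $F_p\cN=b^{-p}\cO_X[b]\,e$. At a standard point, the relative de Rham cohomology of $\cN$ is, up to completion, the sheaf $\mathbb E[b^{-1}]$ of [B.07], and $\partial_t$ induces $b^{-1}\nabla$.

By M.~Saito [S.94], $\cN$ has a unique exhaustive decreasing filtration $V^\alpha$, discretely indexed by $\Q$, with the following properties. Each $V^\alpha$ is locally finitely generated over $\cD_X[b,b\partial_b]$. One has $bV^\alpha=V^{\alpha+1}$. The operator $b\partial_b-\alpha$ is nilpotent on $\cM^\alpha:=V^\alpha/V^{>\alpha}$.

Up to shifts of $F$, the filtered $\cD_X$-modules $\bigoplus_{0<\alpha<1}\cM^\alpha$ and $\cM^1$ underlie the mixed Hodge modules of non-unipotent and unipotent vanishing cycles. Their weight filtrations are the monodromy filtrations [S.88]. In particular $F$ is a good filtration on each $\cM^\alpha$. For $0\le\beta\le1$ we define the ideal
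$$\fv^\beta=\{g\in\cO_X \ / \ ge\in V^{\alpha_0+\beta}\}.$$

\parag{R.2} For any germ $g$, the microsupport of $\Phi_g$ is the set of limits of covectors $\lambda\,dg(x)$, $\lambda\in\C$, as $x$ tends to the critical locus (see [Ma.01]). Suppose that $g$ is defined on $X'\times\C^k$ and that $|d_\ep g|\le C|d_{X'}g|$. Then
$$\Phi_g|_{X'}[-k]\simeq\Phi_{g|X'}.$$
Indeed, radial paths in $\C^k$ lift to the nonzero levels of $g$ with bounded speed. This retracts these levels into $\{\ep=0\}$ and moves each point by $O(|\ep|)$.

Moreover $X'$ is then non-characteristic for every subquotient of $\Phi_g$. So shifted restriction is exact on these subquotients, and kills none whose support meets $X'$ ([K.03], chapter 4).

The theorem of L\^e and K.~Saito [L-S.73] says that a family $g(t,x)$ with constant Milnor number along $x=0$ satisfies $|d_tg|=o(|d_xg|)$ as $x\to0$, with $d_xg\ne0$ for small $x\neq0$.

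\parag{R.3} By Varchenko [V.82], the $\mu$-constant stratum of a quasi-homogeneous singularity is the space of deformations of weight at least $1$. By versality, a $\mu$-constant family through a semi-quasi-homogeneous germ therefore has the form (\ref{std}) in suitable coordinates.

Let $\cZ^\circ$ be the constructible set of $(\mu+1)$-jets on $(\C^c,0)$ that are semi-quasi-homogeneous with weights $w$ in some coordinates. Let $\cZ$ be its Zariski closure. The Milnor number is at least $\mu$ on $\cZ$ and at most $\mu$ near $\cZ^\circ$. So $\cZ^\circ$ is open in $\cZ$, hence Zariski open.

\subsection{Computation at a standard point.}

The following lemma is the usual computation for a semi-quasi-homogeneous singularity, with parameters. Choose monomials $m_1=1,\dots,m_\mu$ forming a basis of the Jacobian algebra of $f_1(t,\cdot)$. To the element $\partial_x^\kappa b^jm_ie$ we assign the \emph{degree} $\alpha_0+j+w(m_i)$ and the \emph{level} $|\kappa|-j$.

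\begin{lemma}\label{local}
At a standard point:
\begin{enumerate}[(1)]
\item $W^\beta e\subset V^{\alpha_0+\beta}$ for all $\beta$, and $b\partial_b$ acts by $\alpha$ on $\cM^\alpha$;
\item the elements of degree $\alpha$ and level at most $p$ form a $\C\{t\}$-basis of $F_p\cM^\alpha$;
\item $\fv^\beta=W^\beta+J_x$ for $0\le\beta\le1$.
\end{enumerate}
\end{lemma}

\parag{Proof} Weighted division writes $g\in W^\beta$ as
\begin{equation}\label{div}
g=\sum_{w(m_i)\ge\beta}c_i(t)m_i+\sum_jg_j\,\partial_jf,\qquad g_j\in W^{\beta-1+w_j}.
\end{equation}
We also have
\begin{equation}\label{parts}
g_j(\partial_jf)\,e=b\,(\partial_jg_j)\,e-b\,\partial_j(g_je).
\end{equation}
Put $U^\alpha=\sum_{j\in\mathbb Z}\cD_X\,b^jW^{\alpha-\alpha_0-j}e$. For large $\beta$ these formulas give $W^\beta e\subset b\,\cD_XW^{\beta-1}e$. So $U^\alpha$ is finitely generated over $\cD_X[b]$. With $\mathsf E=\sum w_ix_i\partial_i$ we have
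$$(b\partial_b-\alpha_0-\beta)(ge)=b^{-1}(f-\mathsf Ef)ge+(\mathsf Eg-\beta g)e-\sum w_i\partial_i(x_ige),$$
and the right side lies in $U^{>\alpha_0+\beta}$. Hence $U=V$, which proves (1).

Iterating (\ref{div}) and (\ref{parts}) shows that, modulo any given $V^\gamma$, the element $ge$ is a combination of elements of degree at least $\alpha_0+\beta$ and level at most $0$. Since $\partial_tf\in W^1$, the derivatives $\partial_t$ are not needed to generate $U^\alpha$. So the elements of degree $\alpha$ span $\cM^\alpha$.

By Kashiwara's equivalence, $\cM^\alpha=\C[\partial_x]\otimes\mathcal K^\alpha$, where $\mathcal K^\alpha$ is the part killed by $I$. The module $\bigoplus_{0<\alpha\le1}\mathcal K^\alpha$ is free of rank $\mu$. It contains the $\mu$ classes $[b^jm_ie]$ of degree in $]0,1]$ and is generated by them. So they form a basis, and the elements of degree $\alpha$ are independent. In the expansion of a section of $F_p\cap V^\alpha$ only levels at most $p$ occur, and independence excludes degrees below $\alpha$. This proves (2).

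Finally $J_x\subset\fv^1$ by (\ref{parts}). So (3) follows from (\ref{div}) and (2). \fin

\subsection{From the standard points to the origin.}

Let $\cL$ be the simple $\cD_X$-module corresponding to $IC_S$. By (H) we have $\cM^\alpha=\cL\otimes H^\alpha$ for a vector space $H^\alpha$. The word \emph{generically} will mean ``on a dense open subset of $S$''.

\begin{prop}\label{sat}
\begin{enumerate}[(1)]
\item A section of $\cN$ that lies generically in $V^\alpha$ lies in $V^\alpha$.
\item $S$ is normal and Cohen--Macaulay, and $\omega_S$ is free. The part of $\cL$ killed by $I$ is a free module $\cO_S\,\omega$. The part of $F_p\cM^\alpha$ killed by $I$ is $\omega\otimes F_pH^\alpha$, where $F_pH^\alpha$ is a subbundle of $\cO_S\otimes H^\alpha$.
\item For $0\le\beta<1$ we have $R_\beta:=\fv^\beta/\fv^{>\beta}=\omega\otimes F_0H^{\alpha_0+\beta}$. A section of $\cM^{\alpha_0+\beta}$ that lies generically in $R_\beta$ lies in $R_\beta$.
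\item A section of $\cN$ that lies generically in $\cO_Xe+V^{\alpha_0+1}$ lies in $\cO_Xe+V^{\alpha_0+1}$.
\end{enumerate}
\end{prop}

\parag{Proof} Since $\cL$ is simple, a section of $\cM^\alpha$ that vanishes generically is zero. This gives (1). In particular $e\in V^{\alpha_0}$, and $b\partial_b=\alpha$ on $\cM^\alpha$. So the two Hodge modules of R.1 are pure, with strict support $S$. They come from polarizable variations of Hodge structure with trivial monodromy.

Let $\pi:S'\to S$ be a projective resolution. The variations extend to $S'$. By the theorem of the fixed part they are locally constant on the fibres of $\pi$ (see [Sc.73] for both facts). So their Hodge bundles come from the normalization of $S$.

By [S.88], our Hodge modules are direct summands of the direct images of these variations. Hence $F_p\cM^\alpha$ contains $\pi_*(\omega_{S'}\otimes F_pH^\alpha)$, where $F_pH^\alpha$ is the Hodge bundle, suitably indexed. For the lowest nonzero Hodge piece this inclusion is an equality [S.91]. This applies to $F_0\cM^{\alpha_0}$, because $F_p\cM^\alpha=0$ for $\alpha+p<\alpha_0$. Thus
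$$\cO_S\,[e]=F_0\cM^{\alpha_0}\simeq\pi_*\omega_{S'}.$$
The right side is a torsion-free module over the normalization of $\cO_S$. So $S$ is normal and $\pi_*\omega_{S'}$ is free, hence equal to $\omega_S$. The singularities of $S$ are therefore canonical, hence rational [E.81], hence Cohen--Macaulay.

The part of $\cL$ killed by $I$ is torsion-free, contains $\omega_S$, and agrees with it on $S_{\rm reg}$. By normality it equals $\omega_S$. The part of $F_p\cM^\alpha$ killed by $I$ contains the subbundle $\omega\otimes F_pH^\alpha$ and agrees with it generically. So the two are equal, and (2) is proved.

For $\beta<1$ we have $R_\beta=F_0\cM^{\alpha_0+\beta}$, since $bF_0\cN\subset V^{\alpha_0+1}$. By Lemma \ref{local} this module is killed by $I$. Now (3) follows from (2). For (4), the section lies in $V^{\alpha_0}$ by (1). We apply (3) to its successive leading terms and subtract lifts in $\cO_Xe$. \fin

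\parag{Remark} We have $\fv^{>0}=I$ and $J\subset\fv^1$. By (1) and Lemma \ref{local}, $\fv^\beta\fv^{\beta'}\subset\fv^{\min(\beta+\beta',1)}$. So $R=\bigoplus_{0\le\beta<1}R_\beta$ is a graded $\cO_S$-algebra, free as a module, in which products of degree at least $1$ are set to zero. Since $S$ is normal, (H) and (W) hold at every point of $S$ near $0$. \hfill$\square$

\section{The unfolding.}

This section proves Theorem \ref{unfold}. Choose linear coordinates $(y,y')\in\C^s\times\C^c$ such that $y$ is finite on $S$. A \emph{general point} will be a standard point at which $y|_S$ is \'etale. At such a point we take $t=y$. Let $g_1,\dots,g_k$ generate $\fv^1$ at the origin.

\subsection{The formal unfolding.}

\begin{prop}\label{formal}
There is $\hat f=f+\sum\ep_ig_i+O(\ep^2)$ in $\cO_{X,0}[[\ep]]$ with the following property. For every $l$, and every general point close enough to $0$, there is a coordinate change $\varphi:(t,x)\mapsto(t,x+O(\ep))$ such that $\varphi(\hat f)\in W^1[\ep]$ modulo $(\ep)^{l+1}$.
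\end{prop}

\parag{Proof} For $l=1$ this is Lemma \ref{local} (3). Suppose that the terms of degree less than $l$ have been found, with sum $f'$. Near a general point we then have
$$\varphi(f')\equiv h+\sum_{|\nu|=l}\ep^\nu r_\nu \mod (\ep)^{l+1},\qquad h\in W^1[\ep].$$
Consider $E=\exp(-(f'-f)/b)\,e=\sum\ep^\nu E_\nu$. The coefficients $E_\nu$ are germs of $\cN$ at the origin. By Taylor's formula, $\varphi$ acts as an invertible element of $\cD_X[\ep]/(\ep)^{l+1}$ congruent to $1$ modulo $\ep$. So it preserves $V^{\alpha_0}[\ep]$. Now
$$\varphi(E)\equiv\exp(-(h-f)/b)\,e-b^{-1}\sum_{|\nu|=l}\ep^\nu r_\nu e.$$
The first term lies in $V^{\alpha_0}[\ep]$ by Lemma \ref{local} (1). Hence $bE_\nu\equiv-r_\nu e$ modulo $V^{\alpha_0+1}$ for $|\nu|=l$.

Proposition \ref{sat} (4) gives $\rho_\nu\in\cO_{X,0}$ with $bE_\nu\equiv\rho_\nu e$. We add $\sum\ep^\nu\rho_\nu$ to $f'$. At general points $r_\nu+\rho_\nu$ lies in $\fv^1=W^1+J_x$. A change of $\varphi$ in degree $l$ removes the part in $J_x$. \fin

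\bigskip

By the same computation and Proposition \ref{sat} (1), $\exp(-(\hat f-f)/b)\,e$ lies in $V^{\alpha_0}[[\ep]]$. Let $\bar E$ be its class in $\cM^{\alpha_0}[[\ep]]$, and put $\hat A=\cO_{X,0}[[\ep]]\,\bar E$.

\begin{lemma}\label{flat}
Any $\C\{y\}$-basis of $\cO_{S,0}$ lifts to a $\C\{y\}[[\ep]]$-basis of $\hat A$. If $P$ is a polynomial vanishing on $\cZ$, then $P(j^{\mu+1}_{y'}\hat f)$ kills $\hat A$.
\end{lemma}

\parag{Proof} Such bases exist because $S$ is Cohen--Macaulay. We work modulo $(\ep)^{l+1}$ at a general point. There $\varphi(\bar E)$ is killed by $I$ and reduces to $[e]$ modulo $\ep$. So it generates a free module over $\cO_S[\ep]/(\ep)^{l+1}$.

It follows that the coefficients of lowest order in $\ep$ of any element of $\hat A$ lie generically in $R_0=\cO_S[e]$. By Proposition \ref{sat} (3) they lie in $R_0$. So the graded module of $\hat A$ for the order in $\ep$ is $\cO_{S,0}[\ep]$, which gives the first claim.

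The second claim can be checked at general points, modulo $(\ep)^{l+1}$. There the annihilator of $\bar E$ is $\varphi^{-1}(I)$. Along the section defined by this ideal, the jet of $\hat f$ in the fibres of $y$ is obtained by a coordinate change from a jet of weight at least $1$. So it satisfies the equations of $\cZ$. \fin

\subsection{Convergence.}

In the basis of Lemma \ref{flat}, the coordinates $y'_i$ act on $\hat A$ by commuting matrices
$$Y_i=Y_i^0(y)+\sum_j\ep_jY_{ij}(y,\ep),$$
and each $Y_i^0(0)$ is nilpotent. Let $\chi_i$ be the characteristic polynomial of $Y_i$. Write
$$\hat f=f+\sum\ep_ig_i+\sum\ep_i\ep_jh_{ij}.$$
We replace each $h_{ij}$ by its Weierstrass remainder modulo all the $\chi_l(y'_l)^{\mu+2}$. This does not change the action of $j^{\mu+1}_{y'}\hat f$ on $\hat A$, and it makes $h_{ij}$ a polynomial in $y'$.

The coefficients of the $h_{ij}$ and the entries of the $Y_{ij}$ are now finitely many series in $(y,\ep)$. They solve the equations
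$$[Y_i,Y_j]=0,\qquad P\big((j^{\mu+1}_{y'}\hat f)(y,Y,\ep)\big)=0,$$
where $P$ runs through generators of the ideal of $\cZ$. These equations involve no derivatives of the unknowns. They are analytic, because a convergent series can be evaluated, with ordered monomials, on matrices close to nilpotent ones. By Artin's theorem [A.68] they have a convergent solution.

This solution gives a holomorphic $\tilde f=f+\sum\ep_ig_i+O(\ep^2)$. It also gives a module over $\cO_{X\times\C^k,0}$ that is free over $\C\{y,\ep\}$ and reduces to $\cO_{S,0}$ modulo $\ep$. By Nakayama's lemma this module is cyclic. So it is the local ring of a flat deformation $\tilde S$ of $S$. As $S$ is normal, $\tilde S$ is normal and irreducible.

Along $\tilde S$ the jets $j_{y'}^{\mu+1}\tilde f$ lie in $\cZ$. In particular $\tilde f$ and $d_{y'}\tilde f$ vanish on $\tilde S$. So does $d\tilde f$, because $(y,\ep)$ is generically \'etale on $\tilde S$. By R.3, the general points of $S$ are standard for $\tilde f$, and so are all points of $\tilde S$ outside a proper analytic subset.

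\subsection{The vanishing cycles of the unfolding.}

We now complete the proof of Theorem \ref{unfold}. Write $f_\ep=\tilde f(\cdot,\ep)$.

\parag{Step 1: away from the origin} Let $p\in S\setminus\{0\}$. Near $p$ the microsupport of $\Phi_f$ is the conormal bundle of $S$. By R.2, any transversal section of $f$ at $p$ has an isolated singularity with Milnor number $\mu$.

The space $\tilde S$ is smooth over $\C^k$ at $(p,0)$. The transversal Milnor number of $\tilde f$ is $\mu$ at $(p,0)$ and on a dense subset of $\tilde S$. By semicontinuity it is constant near $(p,0)$. The theorem of L\^e and Saito now gives three facts near $(p,0)$. The critical points of the $f_\ep$ lie on $\tilde S$. The inequality $|d_\ep\tilde f|\le C|d_X\tilde f|$ holds. All limits at $(p,0)$ of $\ker df_\ep$ contain $T_pS$.

\parag{Step 2: there are no other critical values} Suppose that critical points of the $f_\ep$ with nonzero value accumulate at the origin. By curve selection there is an arc $\ep(\tau)$ such that $g_\tau=f_{\ep(\tau)}$ has such a point, tending to $0$ with $\tau$. Let $g$ be the total function on $X\times\C$.

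Fix a closed Milnor ball $B$ and a small disc $\Delta$ for $f$. By Step 1, for small $\tau$ the levels of $g_\tau$ over $\Delta$ are transversal to $\partial B$ off the critical locus, and so is the critical locus itself. Hence the tube $B\cap g_\tau^{-1}(\Delta)$ and its general fibre are homeomorphic to those of $f$. The difference of their Euler characteristics is the sum of the vanishing Euler characteristics over all critical values. Therefore
$$\chi(\Phi_f)_0=\chi(B,\Phi_{g_\tau})+N,$$
where $N>0$ is the sum of the Milnor numbers of $g_\tau$ off its zero level.

On the other hand, let $\mathcal Q$ be the perverse sheaf of nearby cycles of $\Phi_g$ along $\tau=0$. For small $\tau\neq0$ we have $\Phi_{g_\tau}=\Phi_g|_{X\times\{\tau\}}[-1]$ on $B$, by generic transversality. So $\chi(B,\Phi_{g_\tau})=\chi(B,\mathcal Q)$. By Step 1, $\mathcal Q$ agrees with $\Phi_f$ off the origin. Its composition factors are therefore $\mu$ copies of $IC_S$ and $N'\ge0$ copies of the skyscraper sheaf at $0$. This gives
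$$\chi(B,\Phi_{g_\tau})=\chi(\Phi_f)_0+N'.$$
Thus $N+N'=0$, a contradiction.

\parag{Step 3: the inequality} Let $\sigma:Z\to X\times\C^k$ be the normalized blow-up of the ideal $J'$ generated by the components of $d_X\tilde f$. Let $D$ be a component of the divisor of $J'\cO_Z$ that meets $\sigma^{-1}(0)$. It is enough to show that $\partial_{\ep_i}\tilde f\in J'\cO_Z$ on some nonempty open part of $D$.

Suppose first that $D\to\C^k$ has generic rank $k$. At a general point of $D$ choose coordinates $(\zeta,\ep,\dots)$ with $D=\{\zeta=0\}$. By Step 2, $\tilde f\circ\sigma$ is $\zeta^m$ times a unit, with $m\ge1$. Differentiating in $\zeta$ gives $\zeta^{m-1}\in J'\cO_Z$. Differentiating in $\ep_i$ then gives $\partial_{\ep_i}\tilde f\in J'\cO_Z$.

Otherwise the fibres of $D\to\C^k$ have dimension at least $n$, whereas $\sigma^{-1}(0)$ has dimension at most $n-1$. So $\sigma(D)$ meets $(S\setminus\{0\})\times\{0\}$, and Step 1 applies. This proves property 2.

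\parag{Step 4: the hypothesis (H)} By R.2, every composition factor of $\Phi_{\tilde f}$ at the origin restricts to a nonzero subquotient of $\Phi_f$. Its support thus contains the general points of $S$. Near those points $\Phi_{\tilde f}$ is a local system on $\tilde S$. So every composition factor has support $\tilde S$.

Hence $\tilde S$ is the critical locus of $\tilde f$, and $\Phi_{\tilde f}$ is the intermediate extension of a local system of rank $\mu$. The invariants of this local system near $0$ form the stalk
$$\mathcal H^{-s-k}(\Phi_{\tilde f})_0=\mathcal H^{-s}(\Phi_f)_0=\Q^\mu.$$
So the local system is trivial. This proves properties 1 and 3.

\parag{Step 5: the Jacobian ideal} By Proposition \ref{sat}, the quotient by $\fv^1(\tilde f)$ is a successive extension of copies of $\cO_{\tilde S}$. So it is flat over $\C^k$, and its reduction modulo $\ep$ is a successive extension of copies of $\cO_S$. The restriction of $\fv^1(\tilde f)$ to $X$ is therefore determined at the general points of $S$. By Lemma \ref{local} (3) it equals $\fv^1(f)$.

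By flatness, $\fv^1(\tilde f)/(\ep)\fv^1(\tilde f)=\fv^1(f)$. This ideal is generated by the $g_i$, which are the restrictions of the $\partial_{\ep_i}\tilde f$. Nakayama's lemma gives property 4. \fin

\section{The smoothness theorem.}

In 4.1, 4.2 and 4.3 we assume (H), (W) and $J=\fv^1$.

\subsection{Periods as coordinates.}

Write $[e]=\omega\otimes v$. Then $v$ generates the line bundle $F_0H^{\alpha_0}$. Let $m+1$ be the rank of $F_1H^{\alpha_0}$. Choose linear forms $\lambda_0,\dots,\lambda_m$ on $H^{\alpha_0}$ that trivialize $F_1H^{\alpha_0}$ near $0$ and satisfy $\lambda_0(v(0))\neq0$. Rescale $\omega$ so that $\lambda_0(v)=1$. Put
$$\theta=(\lambda_1(v),\dots,\lambda_m(v)):S\to\C^m.$$
If a vector field $\xi$ on $X$ is tangent to $S$, then $\xi\omega$ is killed by $I$. So $\xi\omega\in\cO_S\,\omega$, and
\begin{equation}\label{leib}
\xi(\omega\otimes h)=(\xi\omega)\otimes h+\omega\otimes\xi(h)\qquad\text{for } h\in\cO_S\otimes H^\alpha.
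\end{equation}

\begin{prop}\label{product}
There is an isomorphism of germs $S\simeq S_0\times\C^m$ under which $\theta$ is the projection. The graded algebra $R$ is the pull-back by $\theta$ of an algebra on $\C^m$.
\end{prop}

\parag{Proof} For $1\le j\le m$, let $h_j$ be the section of $F_1H^{\alpha_0}$ with $\lambda_i(h_j)=\delta_{ij}$ for $0\le i\le m$. Then $\omega\otimes h_j$ is the class of some $(b^{-1}g+g')e$ with $g\in\fv^1$. Since $\fv^1=J$, we have $g=-\xi_j(f)$ for a vector field $\xi_j$ on $X$. So
$$\omega\otimes h_j=\xi_j[e]+g'[e].$$
Multiplying by $u\in I$ gives $\xi_j(u)[e]=0$. Hence $\xi_j$ is tangent to $S$. By (\ref{leib}), $\xi_j(v)-h_j$ is a multiple of $v$. It is killed by $\lambda_0$, so it is zero. Thus $\xi_j(\theta_i)=\delta_{ij}$, and the flows of the $\xi_j$ give the product structure.

Near a standard point, let $\eta$ be a vector field on $S$ with $\eta(\theta)=0$. By Griffiths transversality, $\eta(v)$ lies in $F_1H^{\alpha_0}$. It is killed by all the $\lambda_i$, so $\eta(v)=0$. Extend $\eta$ to $X$ by the coordinates $(t,x)$. Then $[b^{-1}\eta(f)e]=-\eta[e]$ lies in $\cO_S[e]$.

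Apply (\ref{div}) to $\eta(f)\in W^1$. By Lemma \ref{local} (2), the coefficients of the $m_i$ of weight $1$ vanish. So the field $\tilde\eta=\eta-\sum g_j\partial_j$ preserves the filtration $W$ and satisfies $\tilde\eta(f)\in W^{>1}$. Hence
$$\tilde\eta[ge]=[\tilde\eta(g)e]\quad\text{in }\cM^{\alpha_0+\beta},\qquad\text{for } g\in W^\beta.$$
This shows that $\tilde\eta$ acts on $R$ as a derivation. Taking $g=1$ gives $\tilde\eta\,\omega=0$. So this derivation is $\omega\otimes h\mapsto\omega\otimes\eta(h)$.

Near $0$, choose for each bundle $F_0H^{\alpha_0+\beta}$, $\beta<1$, a frame dual to constant linear forms. The derivative of a frame vector along $\eta$ stays in the bundle and is killed by these forms. So it vanishes, and $\eta$ kills the structure constants of $R$. These are holomorphic functions on $S_0\times\C^m$. Therefore they depend only on $\theta$. \fin

\bigskip

Let $w_1,\dots,w_r$ be the weights smaller than $1/2$. At a standard point, $f_1$ restricts to a nondegenerate quadratic form on the variables of weight $1/2$, since its critical point is isolated. Completing the square removes these variables from the Jacobian algebra. What remains of $f_1$ has order at least $3$. So at such a point the Hessian of $f$ has rank $c-r$, and $R_{>0}/R_{>0}^2$ is free on $x_1,\dots,x_r$.

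By Proposition \ref{product}, the module $R_{>0}/R_{>0}^2$ is locally free on $\theta^{-1}(\Omega)$ for some dense open set $\Omega$. In 4.2 and 4.3 we fix a point $p\in\theta^{-1}(\Omega)$.

\subsection{Splitting off the quadratic part.}

Lift a homogeneous basis of $R_{>0}/R_{>0}^2$ at $p$ to functions $u_i\in\fv^{w_i}$, $1\le i\le r$. They generate $R$, so
$$I=(u)+\fv^1=(u)+J.$$
At a smooth point of $S$ near $p$, the conormal space is therefore spanned by the $du_i$ and the image of the Hessian. The Hessian has rank at most $c-r$, so the sum is direct. Thus the $du_i$ are independent, and the restriction of $f$ to $\{u=0\}$ is Morse--Bott along $S_{\rm reg}$. Also the form ${\rm Hess}(f)+\sum du_i^2$ is nondegenerate on the normal bundle of $S_{\rm reg}$. We denote by $Q$ the inverse quadratic form on the conormal bundle.

At a standard point we have $u_i\in W^{w_i}$, because $J_x\subset W^{1/2}$. So there the $u_i$ can replace $x_1,\dots,x_r$ in (\ref{std}). Let $\fw_\beta$ be the ideal generated by the monomials in $u$ of weight at least $\beta$. We write $z^2$ for $\sum z_j^2$.

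\begin{lemma}\label{split}
For every $\beta>0$ there is a germ $G\in\fw_1$ at $p$ with the following property. At each smooth point of $S$ near $p$ there are coordinates $(t,u,z)$ such that $S=\{u=z=0\}$ and $f-G\equiv z^2/2$ modulo $\fw_\beta$.
\end{lemma}

\parag{Proof} We use induction on the discrete set of weights of monomials in $u$, with $G=0$ as long as $\beta\le1$. The first case is the Morse--Bott lemma on $\{u=0\}$. Assume the claim for $\beta$. Terms in $z_j\fw_\beta$ can be absorbed into $z_j$, so locally
$$f-G\equiv z^2/2+\sum_{w(\nu)=\beta}c_\nu(t)u^\nu\mod\fw_{>\beta}.$$

The functions $c_\nu$ on $S$ do not depend on the coordinates. Indeed, let $(t',u,z')$ be another such system. Differentiating $f-G$ along the fibres of $u$ gives $(z)+\fw_\beta=(z')+\fw_\beta$. So $z'^2\in\fw_{2\beta}$ on $\{z=0\}$, and restriction to $\{z=0\}$ gives $c_\nu=c'_\nu$ on $S$.

Thus the $c_\nu$ are holomorphic on $S_{\rm reg}$. By normality they extend to $S$, and they lift to germs $\tilde c_\nu\in\cO_{X,p}$. If $\beta\ge1$, we add $\sum\tilde c_\nu u^\nu$ to $G$ and absorb the terms in $z_j\fw_\beta$ once more.

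If $\beta<1$, the $c_\nu$ vanish. To see this, apply the Morse lemma with parameters $(t,u)$ at a standard point. The critical point in the variables of weight $1/2$ has its coordinates in $\fw_{1/2}$. So the critical value lies in $\fw_1$. \fin

\subsection{Hermite polynomials in the lattice.}

\begin{prop}\label{hermite}
For every $d\ge1$ there is a germ $h_d\in F_{2d}\cM^{\alpha_0}$ at $p$ such that, at the standard points near $p$,
$$g^{2d}\,h_d=(2d)!\;Q(dg)^d\,[e]\qquad\text{for all } g\in I.$$
\end{prop}

\parag{Proof} Apply Lemma \ref{split} with $\beta=2d+2$. Write $G=\sum a_\nu u^\nu$, a finite sum with $w(\nu)\ge1$ and $a_\nu\in\cO_{X,p}$. Put $q=f-G$. Let $L=\sum\partial_{u_i}^2+\sum\partial_{z_j}^2$, and let the $A_\nu$ be indeterminates. By orthogonal invariance in $z$, there is a polynomial $P_d$ such that
$$(b^2L)^d\,\mathsf e=P_d(z^2/2,A,u,b)\,\mathsf e,\qquad\text{where } \mathsf e=\exp\Big(-\frac1b\Big(\frac{z^2}2+\sum A_\nu u^\nu\Big)\Big).$$
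The section $b^{-2d}P_d(q,a,u,b)\,e$ of $F_{2d}\cN$ is defined in a full neighbourhood of $p$. We compute it at a standard point, in the coordinates $\mathbf x=(t,u,z)$ of Lemma \ref{split}.

The function $\rho=q-z^2/2$ lies in $\fw_{2d+2}\subset W^{2d+2}$. So replacing $q$ by $z^2/2$ changes our section only by an element of $V^{>\alpha_0}$. Introduce new variables $(u',z')$, with Laplacian $L'$, and put
$$\mathcal E(\mathbf x,u',z')=\exp\Big(-\frac1b\Big(\frac{z'^2}2+\sum a_\nu(\mathbf x)u'^\nu+\rho(\mathbf x)\Big)\Big).$$
On the diagonal $u'=u$, $z'=z$, the function $\mathcal E$ becomes $e$, and $L'^d\mathcal E$ becomes our modified section.

On this diagonal, a derivative in a primed variable is the total derivative minus the corresponding derivative in $\mathbf x$. The derivatives in $\mathbf x$ act only on the $a_\nu$ and on $\rho$. Those of $\rho$ of order at most $2d$ lie in $\fw_1$. So the modified section equals
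$$L^de+\sum_{|\kappa|<2d}\partial^\kappa(c_\kappa e),\qquad c_\kappa\in\sum_jb^{-j}\fw_1^j.$$
By Lemma \ref{local} (1), each $c_\kappa e$ lies in $V^{\alpha_0}$ and its class is killed by $I$.

By Proposition \ref{sat} (1), our section lies in $V^{\alpha_0}$ at $p$. Let $h_d$ be its class. The terms with $|\kappa|<2d$ are killed by $g^{2d}$. The symbol of $L$ on the conormal bundle is $Q$, because $\fw_1\subset I^3$. The formula follows. \fin

\begin{prop}\label{smooth}
$S$ is smooth at $p$.
\end{prop}

\parag{Proof} Choose an arc $\gamma(\tau)$ in $S$ such that $\gamma(0)=p$ and $\gamma(\tau)$ is standard for $\tau\ne0$. The conormal spaces along $\gamma$ extend to a subbundle of $\gamma^*T^*X$. Choose a holomorphic frame $\xi_1,\dots,\xi_n$ of $\gamma^*T^*X$ whose first $c$ elements span this subbundle.

We first show that $Q(\xi)$ is holomorphic at $\tau=0$ for every holomorphic section $\xi$ of the subbundle. Since $F$ is a good filtration, there is $j$ such that
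$$F_l\cM^{\alpha_0}=F_{l-j}\cD_X\cdot F_j\cM^{\alpha_0}\quad\text{at } p,\qquad\text{for all } l\ge j.$$
Let $e_1,\dots,e_N$ generate $F_j\cM^{\alpha_0}$ over $\cO_X$. By Lemma \ref{local} (2) they are killed by $I^{j+1}$. So for $g\in I$ the section $g^je_i$ has the form $\omega\otimes h$. On $S_{\rm reg}$ we have $\lambda_0(h)=E_i(dg)$, where $E_i$ is a form of degree $j$ on the conormal bundle. The function $E_i(\xi)$ is meromorphic in $\tau$, since $\xi$ is a meromorphic combination of differentials of generators of $I$.

For $2d\ge j$, write $h_d=\sum P_ie_i$ with operators $P_i$ of order at most $2d-j$. We multiply by $g^{2d}$ and apply $\lambda_0$. Proposition \ref{hermite} gives
$$Q(\xi)^d=\frac{(-1)^j}{j!}\sum_i\sigma_{2d-j}(P_i)(\xi)\,E_i(\xi).$$
The symbols $\sigma_{2d-j}(P_i)(\xi)$ are holomorphic in $\tau$. So the pole order of $Q(\xi)^d$ is bounded independently of $d$, and $Q(\xi)$ has no pole. By polarization, $\det(Q(\xi_i,\xi_l))_{i,l\le c}$ is holomorphic.

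Let $\varpi$ be an $s$-form generating $\omega_S$ at $p$. On $S_{\rm reg}$ define a section $\nu$ of the top exterior power of the conormal bundle by requiring $\nu\wedge\varpi$ to be the standard volume form of $X$. The determinant of $Q$, evaluated on $\nu$, is a nowhere vanishing holomorphic function on $S_{\rm reg}$. By normality it is a unit at $p$. Along $\gamma$ write
$$\varpi=\psi(\tau)\;\xi_{c+1}\wedge\dots\wedge\xi_n|_{TS}.$$
Then $\xi_1\wedge\dots\wedge\xi_c$ is $\psi\,\nu$ times a unit. So $\det(Q(\xi_i,\xi_l))$ is $\psi^2$ times a unit, and $\psi$ is holomorphic.

Thus $1/\psi$ does not tend to $0$. It is a combination, with coefficients holomorphic in $\tau$, of the functions $dy_1\wedge\dots\wedge dy_s/\varpi$, where $y_1,\dots,y_s$ are chosen among the coordinates of $X$. So one of these functions is a unit at $p$. The corresponding $y_i$ are local coordinates everywhere on $S_{\rm reg}$ near $p$. The dual vector fields extend to $S$ by normality, and they are independent at $p$. Their flows show that $S$ is smooth at $p$. \fin

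\subsection{Proof of the theorem and of its corollaries.}

\parag{Proof of Theorem \ref{main}} Suppose first that $J=\fv^1$. Then $S\simeq S_0\times\C^m$ by Proposition \ref{product}, and $S_0\times\Omega$ is smooth by Proposition \ref{smooth}. So $S_0$ is smooth, and so is $S$.

In general, suppose that $S$ is singular. Take a general point of a top-dimensional component of ${\rm Sing}\,S$, and a linear projection that is \'etale on this component at that point. Its general fibre is transversal to a Whitney stratification of $X$ satisfying Thom's condition for $f$. It cuts $S$ in a normal space with an isolated singular point. The restriction of $f$ to this fibre again satisfies (H) and (W). So we may assume that ${\rm Sing}\,S=\{0\}$.

Let $\tilde f$ be the unfolding of Theorem \ref{unfold}. By the first case, $\tilde S$ is smooth. Its conormal bundle lies in the microsupport of $\Phi_{\tilde f}$. By property 2 and R.2, the submanifold $\{\ep=0\}$ is therefore transversal to $\tilde S$. So $S$ is smooth, a contradiction.

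Finally, once $S$ is smooth, R.2 shows that every transversal section has an isolated singularity with Milnor number $\mu$. \fin

\parag{Proof of Corollary \ref{equiv}} Assume i). Then $\Phi_f$ is a single sheaf placed in degree $-s$, and all its stalks on $S$ have dimension $\mu$. By perversity it has no nonzero section with nowhere dense support. As $S$ is irreducible, the stalk at $0$ injects into the general stalks, hence into all nearby stalks. This gives ii). Next, ii) implies iii) by self-duality, and iii) implies iv) by Theorem \ref{main}. Lastly iv) implies i) by R.2. \fin

\parag{Proof of Corollary \ref{sphere}} The sheaf $\Phi_f$ is constant on $S\setminus\{0\}$, and $IC_S=\Q_S[s]$. Since $s\ge2$, there are no nontrivial extensions between $\Q_S[s]$ and the skyscraper sheaf at $0$. So $\Phi_f$ is the direct sum of $\Q_S^\mu[s]$ and a skyscraper sheaf with stalk $H^{n-1}(M_0,\Q)$. By Theorem \ref{main} the second summand is nonzero. \fin

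\subsection{Examples.}

\parag{Example 1} Let $g=x_1^2+x_2^2+x_3^2+x_4^3$ and $f=g^l$, with $l\ge2$. The link of $S=\{g=0\}$ is a sphere, so $S$ is a topological manifold. The transversal type is $A_{l-1}$ at every point other than $0$. The Milnor fibre $M_0$ consists of $l$ copies of that of $g$. So $H^3(M_0,\Q)$ has dimension $2l$, in agreement with Corollary \ref{sphere}.

\parag{Example 2} Let $f=x\,q(y)$, where $q$ is a nondegenerate quadratic form in an odd number $l\ge3$ of variables. The critical locus is the union of the $x$-axis and the singular cone $S_1=\{x=q=0\}$. Both have transversal type $A_1$. The monodromy is $-1$ along the axis and $1$ along $S_1$.

The Milnor fibre at $0$ is $\C^l\setminus\{q=0\}$. This is a rational homology circle on which the monodromy acts trivially. So the unipotent summand of $\Phi_f$ is $\Q_{S_1}[l-1]$. A constant sheaf on a singular variety can thus be a direct summand of $\Phi_f$. This shows that (H) has to be imposed on the whole of $\Phi_f$.

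\section{References.}

\begin{enumerate}
\item{[A.68]} Artin, M. \textit{On the solutions of analytic equations}, Invent. Math. 5 (1968).
\item{[B.07]} Barlet, D. \textit{Sur les fonctions \`a singularit\'e de dimension 1}, arXiv preprint, September 2007.
\item{[Bo.06]} Fern\'andez de Bobadilla, J. \textit{A reformulation of L\^e's conjecture}, Indag. Math. (N.S.) 17 (2006).
\item{[E.81]} Elkik, R. \textit{Rationalit\'e des singularit\'es canoniques}, Invent. Math. 64 (1981).
\item{[H-M.15]} Hepler, B. and Massey, D. B. \textit{Some special cases of Bobadilla's conjecture}, arXiv:1510.03077.
\item{[K.03]} Kashiwara, M. \textit{$D$-modules and microlocal calculus}, Transl. Math. Monographs 217, Amer. Math. Soc. (2003).
\item{[L-M.05]} L\^e D. T. and Massey, D. B. \textit{Hypersurface singularities and Milnor equisingularity}, arXiv:math/0504380.
\item{[L-M.11]} L\^e D. T. and Massey, D. B. \textit{A remark on vanishing cycles with two strata}, arXiv:1108.3945.
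\item{[L-S.73]} L\^e D. T. and Saito, K. \textit{La constance du nombre de Milnor donne des bonnes stratifications}, C. R. Acad. Sci. Paris 277 (1973).
\item{[Ma.01]} Massey, D. B. \textit{A little microlocal Morse theory}, Math. Ann. 321 (2001).
\item{[Ma.19]} Massey, D. B. \textit{Control by the lowest degree vanishing cycles}, arXiv:1911.03469.
\item{[S.88]} Saito, M. \textit{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).
\item{[S.91]} Saito, M. \textit{On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. 52, part 2 (1991).
\item{[S.94]} Saito, M. \textit{On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994).
\item{[Sc.73]} Schmid, W. \textit{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).
\item{[S-Y.23]} Schnell, C. and Yang, R. \textit{Higher multiplier ideals}, arXiv:2309.16763.
\item{[V.82]} Varchenko, A. N. \textit{A lower bound for the codimension of the stratum $\mu={\rm const}$ in terms of the mixed Hodge structure}, Moscow Univ. Math. Bull. 37 (1982).
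\end{enumerate}

\end{document}
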